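\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\done}[1]{\hfill$\Box$\ (#1)\medskip}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\PoS}{\mathrm{PoS}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\solo}{\mathrm{solo}}
\newcommand{\blue}{\mathrm{blue}}
\newcommand{\red}{\mathrm{red}}

\title{The Price of Anarchy of Competitive Contagion\\ Is at Most 3 or Unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the game of Goyal and Kearns in which two firms seed a social network and their products then spread by stochastic local adoption. Goyal and Kearns bounded the {\em Price of Anarchy\/} by 4 when the adoption function is additive and {\em competitive}, meaning that a firm's chance of winning a consumer is never raised by its rival. He and Kempe lowered the bound to 2 when the switching function is also concave.

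We show that the optimal constant under the original hypotheses is 3. It is attained in the switching-selection model, by a single pair of continuous nondecreasing functions.

We also show that competitiveness is necessary. For {\em every\/} additive adoption function that violates it, even at one point, there are networks whose unique equilibrium is arbitrarily inefficient. This gives the exact boundary of bounded inefficiency. For switching function $x^r$ and Tullock selection with exponent $s$, the worst-case Price of Anarchy is 2 if $r\le s\le 1$ and infinite otherwise. For linear selection it is 2 if the switching function $f$ has $f(x)/x$ nonincreasing, and infinite otherwise.
\end{abstract}

\section{Introduction}

A firm that gives its product to a few consumers hopes that their friends will follow. When two firms do this in the same network, each places its seeds with an eye on the other, and together they may reach far fewer consumers than their budgets allow. Goyal and Kearns~\cite{gk} proposed a model of this competition and asked which rules of consumer behavior keep the loss bounded on all networks.

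In their model, a consumer with fractions $x$ of {\em Red\/} and $y$ of {\em Blue\/} neighbors adopts Red with probability $h(x,y)$ and Blue with probability $h(y,x)$. The rule is {\em additive\/} if these probabilities sum to $f(x+y)$ for a {\em switching function\/} $f$. The leading case is $h(x,y)=f(x+y)\,g(x/(x+y))$, where $g$ is a {\em selection function}. The rule is {\em competitive\/} if $h(x,y)\le h(x,0)$. The main theorem of~\cite{gk} states that for additive, competitive rules the Price of Anarchy (PoA), the ratio of the largest possible number of adoptions to the number in the worst equilibrium, is at most 4. In this work we find the best constant in that theorem and prove its converse.

Our \textit{first} set of results classifies all additive rules. Theorem~\ref{thm:upper} lowers the bound from 4 to 3, by a short argument that uses the coupling inequalities of~\cite{gk} more economically. Theorem~\ref{thm:converse}, our main result, shows that any additive rule which is not competitive has unbounded PoA, and even unbounded Price of Stability (PoS). It assumes no parametric form and no continuity. The proof treats a network as a randomized circuit. From a single local violation it builds a circuit in which one player creates almost no adoptions alone, yet captures almost all those created by the other. Theorem~\ref{thm:tight} uses the same circuits to show that 3 cannot be improved, even for continuous nondecreasing $f$ and $g$. In particular, the bound of 2 known for concave $f$ does not extend to all competitive rules.

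Our \textit{second} set of results concerns special dynamics and more players. Theorem~\ref{thm:two} shows that under linear selection the bound of 2 holds without concavity. Together with Theorem~\ref{thm:converse}, it yields the exact worst-case PoA for every $f$ when $g$ is linear, and for the whole two-parameter family studied in~\cite{gk}. Theorem~\ref{thm:many} shows that with $m$ players the optimal constant is $m+1$.

\medskip\noindent{\bf Related Literature.}
Influence maximization was formalized by Kempe, Kleinberg and Tardos~\cite{kkt}, and an early competitive version is due to Bharathi, Kempe and Salek~\cite{bks}. Besides their upper bound, Goyal and Kearns~\cite{gk} showed that the PoA is unbounded when $g$ is linear and $f$ is a threshold function or $x^r$ with $r>1$. The journal version, by Goyal, Heidari and Kearns~\cite{ghk}, shows that the PoS too can be unbounded without decreasing returns.

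The closest later work is that of He and Kempe~\cite{hk}. They proved a tight bound of 2, for any number of players, when activation functions are submodular, which here corresponds to concave $f$. They pass to a time-expanded graph to show that total adoption is submodular (see Mossel and Roch~\cite{mr}), and then apply the theory of valid utility games of Vetta~\cite{vetta}. Avigdor-Elgrabli et al.~\cite{abgo} obtain the same constant in a budgeted triggering model, again through submodularity. To our knowledge, 4 remained the best bound under the hypotheses of~\cite{gk}, and no necessary and sufficient condition for bounded PoA was known.

Several of our tools are borrowed. The couplings, the attribution of adoptions to groups of seeds, and the use of chains replicated over common inputs all appear in~\cite{gk}. Amplifying a small bias by composing a gate with itself goes back to Moore and Shannon~\cite{ms}; see also Valiant~\cite{valiant}. Our upper bounds are smoothness arguments in the sense of Roughgarden~\cite{rough}.

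\section{Model}

\subsection{Graph, Allocations, and Seeds}

The game is played on a finite directed graph, and the {\em neighbors\/} of a vertex are the vertices with an edge into it. Each vertex is in state $R$ (Red), $B$ (Blue) or $U$ (uninfected). Player $p\in\{R,B\}$ chooses an allocation $a_p$ of $K_p\ge1$ seeds to vertices, with repetition allowed. We write $S_p$ for the support of $a_p$. Independently, each seeded vertex takes the color of a uniformly random seed placed on it. The other vertices start in state $U$.

\subsection{Adoption Functions and Schedules}

When an uninfected vertex with fractions $x$ of Red and $y$ of Blue neighbors is updated, it turns Red with probability $h(x,y)$, turns Blue with probability $h(y,x)$, and otherwise stays uninfected. Infected vertices, and vertices without neighbors, never change. We call $h$ an {\em additive adoption function\/} if
\[
h(x,y)+h(y,x)=f(x+y)\qquad\text{and}\qquad h(0,y)=0,
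\]
where $f$ is nondecreasing, $f(0)=0$ and $f(1)=1$. Thus $h(x,0)=f(x)$. This class contains the whole {\em switching-selection\/} model of~\cite{gk}, in which $h(x,y)=f(x+y)\,g(x/(x+y))$ with $g(0)=0$ and $g(u)+g(1-u)=1$.

Only rational arguments occur in a finite graph. We therefore define a {\em violation\/} to be a rational point $(x,y)$ with $h(x,y)>f(x)$, and call $h$ {\em competitive\/} if it has none.

An {\em update schedule\/} is a finite or infinite sequence of vertex sets $T_1,T_2,\dots$. It may be random, but it is independent of the seeds and of the adoption decisions. At step $t$ the uninfected vertices of $T_t$ are updated independently, using the states after step $t-1$. This covers parallel and sequential updating, deadlines, and fixed numbers of updates.\footnote{Some restriction is needed. Goyal and Kearns also mention immunity after a first exposure. If this means that a vertex is updated only at the first step at which it has an infected neighbor, then no constant bound holds, even for linear $f$ and $g$. Let a vertex $o$ point to $n$ relays, let a vertex $p$ point to $2n$ leaves, and let $p$ and all relays point to $n(n+1)$ targets. With unit budgets, the profile $(p,p)$ pays $(3n+1)/2$ to each player and a deviation pays at most $n+1$, while $(o,o)$ yields more than $n^2$ adoptions.}
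On an acyclic graph, the {\em one-pass\/} schedule updates each vertex once, in topological order.

\subsection{Payoffs and Price of Anarchy}

The payoff $\Pi_p(a)$ at a profile $a=(a_R,a_B)$ is the expected final number of vertices of color $p$. Let $W=\Pi_R+\Pi_B$, let $a^*$ maximize $W$, and let $\OPT=W(a^*)$. The PoA of a game is $\OPT$ divided by the expected value of $W$ in the worst mixed Nash equilibrium. The PoS uses the best equilibrium instead. We write $\PoA(h)$ and $\PoS(h)$ for their suprema over all graphs, budgets and schedules.

\section{An Equilibrium Example}

The following example shows informally the mechanism behind our lower bounds. There are two source vertices, $H$ and $P$, and a chain $Z_0=P,Z_1,\dots,Z_k$. The vertex $Z_{j+1}$ has three neighbors: $H$, and two vertices whose only neighbor is $Z_j$. Let $f$ be linear, use the one-pass schedule, and let Blue seed $P$. If $H$ is not seeded, Blue reaches $Z_k$ with probability $(2/3)^k$. Now let Red seed $H$.

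\begin{itemize}
\item If $g$ is linear, Blue still wins $Z_k$ with probability $(2/3)^k$, and Red keeps everything that its seed adds.
\item If $g$ is winner-take-all, Blue wins $Z_k$ with certainty. Red's seed sustains the cascade, and Blue collects it.
\end{itemize}

In the second case, take many copies of the chain, attach many leaves to the end of each, and give $P$ a small private audience. The players then face a prisoner's dilemma: both seed $P$, and the cascade dies out. The work in Theorem~\ref{thm:converse} is to obtain this effect from an arbitrary violation.

\section{Results: Price of Anarchy}

\subsection{PoA: Upper Bound}

\begin{theorem}\label{thm:upper}
If the additive adoption function $h$ is competitive, then the Price of Anarchy is at most 3 for any graph, budgets and schedule. The bound also holds for coarse correlated equilibria.
\end{theorem}

\pf
By additivity, the set of infected vertices evolves without regard to colors. Let $I_v(S)$ be the probability that $v$ is eventually infected when $S$ is infected initially, and let $I(S)=\sum_v I_v(S)$. We need a vertex-by-vertex form of Lemmas 1 and 2 of~\cite{gk}.

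\begin{lemma}\label{lem:couple}
For any additive $h$, $I_v(S)$ is nondecreasing in $S$. If $h$ is competitive and $S$ contains all initially Red vertices, then $v$ ends Red with probability at most $I_v(S)$. The same holds for Blue.
\end{lemma}

\pf
Fix the schedule, and draw independent uniform numbers $z_{vt}\in[0,1]$. In every process, an update of $v$ at step $t$ with Red and Blue fractions $x,y$ yields Red if $z_{vt}<h(x,y)$, and Blue if $h(x,y)\le z_{vt}<f(x+y)$. Since $f$ is nondecreasing, each step preserves inclusion between the infected sets of two processes. This gives the first claim.

For the second, we show that the Red set of the given process stays inside the infected set of the process started from $S$. Suppose this holds before step $t$ and $v$ turns Red at that step. The infected fraction $\tilde x$ of its neighbors in the second process is at least $x$. So $z_{vt}<h(x,y)\le f(x)\le f(\tilde x)$, and $v$ is infected in the second process by the end of step $t$.
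\done{Lemma~\ref{lem:couple}}

Summing over vertices, for every profile $a$ and player $p$ we have
\begin{equation}\label{eq:sandwich}
\Pi_p(a)\le I(S_p)\le W(a).
\end{equation}
Let Red deviate from $a$ to $a_R^*$. Three uses of~\eqref{eq:sandwich} give
\begin{align*}
I(S_R^*)&\le \Pi_R(a_R^*,a_B)+\Pi_B(a_R^*,a_B)\\
&\le \Pi_R(a_R^*,a_B)+I(S_B)\ \le\ \Pi_R(a_R^*,a_B)+W(a).
\end{align*}
The same holds for Blue, and $\OPT\le I(S_R^*)+I(S_B^*)$ by~\eqref{eq:sandwich}. Hence
\[
\OPT\le \Pi_R(a_R^*,a_B)+\Pi_B(a_R,a_B^*)+2W(a).
\]
Now draw $a$ from an equilibrium. Neither deviation is profitable, so the first two terms have total expectation at most ${\bf E}[W(a)]$.\footnote{Only~\eqref{eq:sandwich} was used. So the bound of 3 also holds under any other schedule for which Lemmas 1 and 2 of~\cite{gk} are valid.}
\done{Theorem~\ref{thm:upper}}

\subsection{PoA: Lower Bound}

We now show that the hypothesis of Theorem~\ref{thm:upper} cannot be weakened at all among additive rules.

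\begin{theorem}\label{thm:converse}
Let $h$ be any additive adoption function that is not competitive. Then for any $L>0$ there is an acyclic graph on which the game with $K_R=K_B=1$ and the one-pass schedule has a unique Nash equilibrium, and its joint payoff is less than $\OPT/L$.
\end{theorem}

\pf
We first describe networks as circuits, and show that a game played on the inputs of circuits can be embedded in a graph (Lemma~\ref{lem:embed}). We then construct an OR gate when $f$ permits one (Lemma~\ref{lem:or}). The central step (Lemma~\ref{lem:parasite}) turns any violation into a circuit where Blue gains only in the presence of Red. That circuit yields a prisoner's dilemma. Lemmas~\ref{lem:embed} and~\ref{lem:or} do not assume a violation, and we shall reuse them.

A {\em circuit\/} is an acyclic graph with $k$ input vertices, which have no neighbors, and a separate output vertex. Given the states of the inputs, we start all other vertices in state $U$ and run the one-pass schedule. This defines a map from $\{R,B,U\}^k$ to distributions of the output state. Call a map {\em realizable\/} if it is a limit of maps of circuits.

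For each $k$ the realizable maps form a compact set. They are closed under acyclic composition, because the probabilities of a composite are polynomials in those of its parts. Each occurrence of a map in a formula will use independent randomness. The following properties hold for circuits, and so for all realizable maps:
\begin{enumerate}
\item[(P1)] Exchanging the two colors in the input exchanges them in the output.
\item[(P2)] The probability that the output is infected depends only on the set of infected inputs, and is nondecreasing in that set (Lemma~\ref{lem:couple}).
\item[(P3)] A color that is absent from the inputs never appears in the output.
\end{enumerate}

A vertex with one neighbor copies the state of that neighbor, and a non-input vertex with no neighbors supplies the constant $U$. So for rational $w_i\ge0$ with $\sum_i w_i\le1$, we can build a vertex such that a fraction $w_i$ of its neighbors are copies of $X_i$ and the rest are in state $U$. We denote this gate by
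\[
[\,w_1X_1+\dots+w_kX_k\,].
\]

Given realizable maps $\Gamma_1,\dots,\Gamma_l$ on common inputs, called {\em hubs}, and weights $c_1,\dots,c_l\ge0$, define the {\em hub game\/} as follows. Each player picks one hub or abstains. A hub takes the color of a uniformly random player who picked it, and is uninfected if nobody did. Player $p$ receives $\sum_j c_j\Pr[\Gamma_j\text{ outputs }p]$.

\begin{lemma}\label{lem:embed}
For every hub game and $\eta>0$ there are a number $N$ and an acyclic graph containing the hubs with the following property. With unit budgets and the one-pass schedule, each payoff divided by $N$ is within $\eta$ of the payoff in the hub game, where seeding a non-hub counts as abstaining.
\end{lemma}

\pf
Choose circuits approximating the $\Gamma_j$ well enough to change each payoff by at most $\eta/2$. Take $M$ copies of each circuit, disjoint except that all share the hubs as inputs. To the output of each copy of the $j$th circuit attach $\lfloor c_jM\rfloor$ leaves, which copy it. Only $O(M)$ vertices are not leaves. A seed on a non-hub affects only one copy and its leaves, which is again $O(M)$ vertices. So $N=M^2$ works for large $M$.
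\done{Lemma~\ref{lem:embed}}

In particular, strict equilibria and strict dominance pass from a hub game to the graph when $\eta$ is small. Next, let $\OR(X,Y)$ be the map that outputs the state of a uniformly random infected input, and $U$ if there is none.

\begin{lemma}\label{lem:or}
If $f(1/2)\ge1/2$ and $f(u)+f(1-u)>1$ for some rational $u$, then $\OR$ is realizable.
\end{lemma}

\pf
Define
\begin{align*}
\Gamma_0(X,Y)&=\big[\tfrac12[uX+(1-u)Y]+\tfrac12[(1-u)X+uY]\big],\\
\Gamma_{j+1}(X,Y)&=\Gamma_j\big(\Gamma_j(X,Y),\Gamma_j(X,Y)\big).
\end{align*}
Each $\Gamma_j$ is symmetric in its inputs, and is surely infected when both inputs are. By (P1) it outputs each color with probability $1/2$ on $(R,B)$. Let $q_j$ be its probability of infection when exactly one input is infected. Since $f(1/2)\ge 1/2$, we have $q_0\ge(f(u)+f(1-u))/2>1/2$. Also
\[
q_{j+1}=q_j^2+2q_j^2(1-q_j)=q_j+q_j(1-q_j)(2q_j-1).
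\]
So $q_j\to1$, and by (P3) $\Gamma_j\to\OR$.
\done{Lemma~\ref{lem:or}}

For a realizable map $\Gamma(H,P)$ with two inputs, write
\begin{gather*}
\solo(\Gamma)=\Pr[\Gamma(U,B)=B],\\
\blue(\Gamma)=\Pr[\Gamma(R,B)=B],\qquad \red(\Gamma)=\Pr[\Gamma(R,B)=R].
\end{gather*}
Call $\Gamma$ a {\em parasite\/} if $\solo(\Gamma)=0$ and $\blue(\Gamma)>0$.

\begin{lemma}\label{lem:parasite}
If $h$ is not competitive, then a parasite exists.
\end{lemma}

\pf
By compactness it suffices to find realizable maps with $\solo\to0$ and $\blue$ bounded away from 0. Given a violation $(x,y)$, define
\[
Z_0=P,\qquad Z_{j+1}=[xZ_j+yH],\qquad \Lambda_k(H,P)=Z_k.
\]
If $H$ is not Blue, then $Z_{j+1}$ can be Blue only when $Z_j$ is. Therefore $\solo(\Lambda_k)=f(x)^k$ and $b_k:=\blue(\Lambda_k)=h(x,y)^k>0$. With $n_k=\lceil1/b_k\rceil\le 2/b_k$ we obtain
\begin{equation}\label{eq:chain}
n_k\,\solo(\Lambda_k)\to0\qquad\text{and}\qquad n_kb_k\ge1.
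\end{equation}
So among $n_k$ independent copies of $\Lambda_k$, some copy is Blue with constant probability if Red is present, and with vanishing probability if not. The difficulty is to carry this rare Blue to the output. We distinguish four cases.

\medskip\noindent{\em Case 1: some violation has $x+y=1$.}
Call $\Gamma$ {\em full\/} if $\blue(\Gamma)+\red(\Gamma)=1$. For a full $\Gamma$, let $Y_0=H$ and $Y_{j+1}=\Gamma(Y_j,P)$. On input $(R,B)$, every $Y_j$ is infected by (P2), and once one is Blue all later ones are Blue by (P3). On input $(U,B)$, each step leaves state $U$ with probability $\solo(\Gamma)$. Hence
\begin{equation}\label{eq:repeat}
\solo(Y_n)\le n\,\solo(\Gamma),\qquad \blue(Y_n)=1-(1-\blue(\Gamma))^n.
\end{equation}
When $x+y=1$, the map $\Lambda_k$ is full because $f(1)=1$. Taking $\Gamma=\Lambda_k$ and $n=n_k$ gives $\solo\to0$ and $\blue\ge1-1/e$.

In the remaining cases $h(u,1-u)\le f(u)$ for all rational $u$. In particular $f(1/2)\ge h(1/2,1/2)=1/2$.

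\medskip\noindent{\em Case 2: $f(u)+f(1-u)>1$ for some rational $u$.}
By Lemma~\ref{lem:or}, the map $\Gamma=\OR(\Lambda_k(H,P),H)$ is realizable. It is full, with $\solo(\Gamma)=\solo(\Lambda_k)$ and $\blue(\Gamma)=b_k/2$. Now~\eqref{eq:repeat} with $n=n_k$ gives $\solo\to0$ and $\blue\ge1-e^{-1/2}$.

In the last two cases we have $1=h(u,1-u)+h(1-u,u)\le f(u)+f(1-u)\le1$, and therefore
\begin{equation}\label{eq:neutral}
h(u,1-u)=f(u)=1-f(1-u)\qquad\text{for all rational }u.
\end{equation}
This says that $U$ behaves like a third color as long as only two states are present. If the neighbors of a vertex are in two distinct states $X,Y\in\{R,B,U\}$, in fractions $u$ and $1-u$, then the vertex takes state $X$ with probability $f(u)$ and state $Y$ otherwise. In particular $[\frac12X+\frac12Y]$ copies a uniformly random input. The set of realizable maps is thus closed under midpoints, and being closed, it is {\em convex}.

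\medskip\noindent{\em Case 3: \eqref{eq:neutral} holds, and $f(u)\ne u$ for some rational $u$.}
There are nonnegative rationals with $u_1+u_2+u_3=1$ and $f(u_1)+f(u_2)+f(u_3)\ne1$. Otherwise~\eqref{eq:neutral} would give $f(u_1+u_2)=f(u_1)+f(u_2)$ throughout, forcing $f(u)=u$ on the rationals.

Call a realizable map with three inputs a {\em $q$-map\/} if it is invariant under permutations of the inputs, sends $(X,X,X)$ to $X$, and for any distinct states $X,Y$ sends $(X,Y,Y)$ to $X$ with probability $q$ and to $Y$ otherwise. Comparing $(R,U,U)$ with $(R,R,U)$ in (P2) shows that $q\le1/2$.

Averaging the gate $[u_1X_1+u_2X_2+u_3X_3]$ over the orders of its inputs gives a $q$-map with $q=\frac13\sum_if(u_i)\ne\frac13$. If we apply a $q$-map to three independent copies of its own output, we get a $q'$-map with
\[
q'=q^3+6q^2(1-q)^2=q-q(1-q)(1-2q)(1-3q).
\]
Under iteration, $q$ tends to $0$ if it starts below $1/3$, and to $1/2$ if it starts above. By compactness there is a $0$-map or a $\frac12$-map.

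Suppose $C$ is a $0$-map. Then $C(U,B,U)=U$. By (P2), $C(R,B,U)$ is surely infected, since $C(R,R,U)$ is. By (P1) and permutation invariance it is Blue with probability $1/2$. So $C(H,P,U)$ is a parasite.

Suppose instead that $C$ is a $\frac12$-map. The same reasoning shows that $C(R,B,U)$ is Blue with probability $1/4$. Give $C$ independent inputs that are Blue, Red and uninfected with probabilities $\beta,\gamma,\delta$. Its output is Blue with probability
\[
\beta^3+\tfrac32\beta^2(1-\beta)+\tfrac32\beta(\gamma^2+\gamma\delta+\delta^2)
\ \ge\ \varphi(\beta):=\beta+\tfrac18\beta(1-\beta)(1-5\beta),
\]
where we used $\gamma^2+\gamma\delta+\delta^2\ge\frac34(1-\beta)^2$. The function $\varphi$ is increasing on $[0,1]$, and its iterates from any point of $(0,1/5]$ converge to $1/5$. So for each $n$ there is a $d$ such that the $d$th iterate of $\varphi$ at $1/n$ is at least $1/6$.

Form a complete ternary tree of depth $d$ with $C$ at each internal node. Let each leaf independently copy a uniformly random one of $n$ inputs, which convexity allows. Whenever some input is Blue, the root is Blue with probability at least $1/6$. Take $n=n_k$, and use independent copies of $\Lambda_k(H,P)$ as the inputs. By~\eqref{eq:chain} and (P3), the resulting maps have $\solo\to0$ and $\blue\ge(1-1/e)/6$.

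\medskip\noindent{\em Case 4: \eqref{eq:neutral} holds, and $f(u)=u$ for all rational $u$.}
Let $n$ be a common denominator of the coordinates of a violation. Give the gate $[\frac1nX_1+\dots+\frac1nX_n]$ independent inputs with law $(\beta,\gamma,\delta)$ on $(B,R,U)$. Since $f$ is linear, the output has law $(\beta+D,\gamma-D,\delta)$, where
\[
D=\sum_{i+j\le n}\Big(h\big(\tfrac in,\tfrac jn\big)-\tfrac in\Big)\frac{n!}{i!\,j!\,(n-i-j)!}\,\beta^i\gamma^j\delta^{n-i-j}.
\]
This homogeneous polynomial is nonzero, because the violation gives a nonzero coefficient. By additivity it changes sign when $\beta$ and $\gamma$ are exchanged. So we may fix positive $\beta,\gamma,\delta$ with sum 1 at which $D>0$.

Consider the realizable maps $\Gamma$ for which $\Gamma(R,B)$ has law exactly $(\beta,\gamma,\delta)$. They form a compact set, which contains a mixture of $P$, $H$ and $U$. Choose $\Gamma$ in this set minimizing $\solo(\Gamma)$. Apply the gate above to $n$ independent copies of $\Gamma$, and call the result $\Gamma'$. By linearity of $f$, $\solo(\Gamma')=\solo(\Gamma)$.

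Let $\lambda=\beta/(\beta+D)<1$, and mix $\Gamma'$, $H$ and $U$ with probabilities
\[
\lambda,\qquad (1-\lambda)\gamma+\lambda D,\qquad (1-\lambda)\delta.
\]
These sum to 1 because $\lambda D=(1-\lambda)\beta$. On $(R,B)$ the mixture again has law $(\beta,\gamma,\delta)$, and its solo value is $\lambda\,\solo(\Gamma)$. Minimality forces $\solo(\Gamma)=0$. Since $\blue(\Gamma)=\beta>0$, $\Gamma$ is a parasite.
\done{Lemma~\ref{lem:parasite}}

We now finish the proof of the theorem. Let $\Gamma$ be a parasite, and again let $Y_0=H$ and $Y_{j+1}=\Gamma(Y_j,P)$. Since $\Gamma(U,B)=U$, we have $\solo(Y_n)=0$. By (P2) and (P3), on input $(R,B)$ the output $Y_n$ is infected with probability $\tau=(\blue(\Gamma)+\red(\Gamma))^n$, and is Red with probability $\red(\Gamma)^n$. Given $\epsilon>0$, choose $n$ so that $\red(Y_n)\le\epsilon\tau$.

Consider the hub game on $H$ and $P$ with weight $1/\tau$ on $Y_n$ and weight $4\epsilon$ on the map that copies $P$. Playing $P$ always earns at least $2\epsilon$, so it strictly dominates abstaining. Once abstaining is eliminated, $P$ also strictly dominates $H$:
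\begin{itemize}
\item Against $P$, playing $H$ earns $\red(Y_n)/\tau\le\epsilon$, while $P$ earns $2\epsilon$.
\item Against $H$, playing $H$ earns at most $1/2$ by (P2), while $P$ earns at least $1-\epsilon+4\epsilon>1$.
\end{itemize}
For small $\eta$ the same eliminations apply in the graph of Lemma~\ref{lem:embed}, so $(P,P)$ is its only equilibrium. In the hub game, $(P,P)$ has joint payoff $4\epsilon$ and $(H,P)$ has joint payoff more than 1. Taking $\epsilon$ and then $\eta$ small makes the ratio exceed $L$.
\done{Theorem~\ref{thm:converse}}

Theorems~\ref{thm:upper} and~\ref{thm:converse} together give the following dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $h$ be any additive adoption function. Then:
\begin{itemize}
\item If $h$ is competitive, $\PoA(h)\le3$;
\item If $h$ is not competitive, $\PoA(h)=\PoS(h)=\infty$.
\end{itemize}
\end{corollary}

\subsection{PoA: Tightness}

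\begin{theorem}\label{thm:tight}
Let the switching and selection functions be
\[
f(x)=\max\big\{x^2,\ \min\{\sqrt x,\tfrac12\}\big\},\qquad
g(u)=\begin{cases}2u&0\le u\le\frac14,\\ \frac12&\frac14\le u\le\frac34,\\ 2u-1&\frac34\le u\le1.\end{cases}
\]
Then $h$ is competitive and $\PoA(h)=3$. The value 3 is approached by strict pure equilibria with $K_R=K_B=1$ under the one-pass schedule.
\end{theorem}

\pf
We build a map that two hubs $O_1,O_2$ infect surely together, and that a third hub $P$ infects with probability $1/2$. A player on a single $O_i$ will get nothing from it when the other player holds $P$.

First we check competitiveness. Let $\psi(x)=\min\{\sqrt x,\frac12\}$. Since $f(z)\le\sqrt z$, we have $\psi(u)f(z)\le\psi(uz)$, and symmetrically $f(u)\psi(z)\le\psi(uz)$. Together with $u^2z^2=(uz)^2$, this gives $f(u)f(z)\le f(uz)$. Also $g\le f$, because $2u\le\sqrt u$ on $[0,\frac14]$ and $2u-1\le u^2$. So $f(z)g(u)\le f(uz)$, as required.

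As $f(1/2)=1/2$ and $f(1/4)+f(3/4)=17/16$, Lemma~\ref{lem:or} applies. Let
\begin{equation}\label{eq:priority}
A_0=\OR(O_1,O_2),\qquad A_{j+1}=\OR(A_j,P),\qquad A=\lim_j A_j.
\end{equation}
The map $A$ copies $P$ if $P$ is infected, and otherwise equals $\OR(O_1,O_2)$.

Order the inputs as $(O_1,O_2,P)$, and call $(R,U,B)$ and $(U,R,B)$ the {\em contested\/} inputs. Let $\mathcal C$ be the set of realizable maps whose output is infected surely on $(R,B,U)$, and with probability exactly $1/2$ on each contested input. This set is compact and contains $[\frac12O_1+\frac12O_2]$. For $\Gamma\in\mathcal C$, let $\rho(\Gamma)$ be the larger of its probabilities of a Red output on the two contested inputs. Choose $\Gamma$ minimizing $\rho$. We claim that $\rho(\Gamma)=0$.

Let $w=2-\sqrt2$, take rationals $w_n\to w$ in $(0,1)$, and consider
\[
\Big[\,\frac{w_n}{n}\Gamma^{(1)}+\dots+\frac{w_n}{n}\Gamma^{(n)}+(1-w_n)A\,\Big],
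\]
where the $\Gamma^{(j)}$ are independent copies of $\Gamma$. On $(R,B,U)$ all neighbors of the output are infected, so the output is too. On a contested input $A$ is Blue. By the law of large numbers, the infected fraction of neighbors converges in probability to $1-w/2=1/\sqrt2$, and the Red fraction converges to a constant $x\le w\rho(\Gamma)$. Since $f$ and $g$ are continuous, the probability of infection tends to $f(1/\sqrt2)=1/2$. Since $g(u)\le2u$, the probability of Red tends to
\[
\tfrac12\,g(\sqrt2\,x)\le\sqrt2\,w\,\rho(\Gamma)=(2\sqrt2-2)\,\rho(\Gamma).
\]
A subsequential limit of these maps therefore lies in $\mathcal C$ and has $\rho\le(2\sqrt2-2)\rho(\Gamma)$. As $2\sqrt2-2<1$, the claim follows.

Thus on contested inputs $\Gamma$ is never Red, and is Blue with probability $1/2$. On $(U,U,B)$ it is also Blue with probability $1/2$: at most this by (P2), and at least this by the second part of Lemma~\ref{lem:couple}, which passes to limits.

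Consider the hub game with weight 1 on $\Gamma$ and weight $\frac14-\epsilon$ on each of the two maps that copy $O_1$ and $O_2$. At $(P,P)$ each player earns $\frac14$. Moving to $O_i$ earns $\frac14-\epsilon$, and abstaining earns 0. So $(P,P)$ is a strict equilibrium with joint payoff $\frac12$, while $(O_1,O_2)$ has joint payoff $\frac32-2\epsilon$. By Lemma~\ref{lem:embed}, $\PoA(h)\ge3-4\epsilon$ for every small $\epsilon>0$, and Theorem~\ref{thm:upper} gives equality.
\done{Theorem~\ref{thm:tight}}

\section{Results: Special Dynamics and More Players}

\subsection{Concave Switching or Linear Selection}

In Theorem~\ref{thm:tight}, $f$ is not concave and $g$ is not linear. Both features are needed to exceed 2. The upper bound for concave $f$ below is due to He and Kempe~\cite{hk}, and we include the argument to cover our schedules. The new upper bound is the one for linear $g$.

\begin{theorem}\label{thm:two}
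Every competitive additive $h$ has $\PoA(h)\ge2$. Equality holds if $f$ is concave, or if $h$ has linear selection function $g(u)=u$. With linear selection, the upper bound of 2 holds for any number of players.
\end{theorem}

\pf
{\em Lower bound.} Competitiveness gives $f(1/2)\ge1/2$. So a vertex with two neighbors that is updated many times in succession approximates $\OR$. If we allow such vertices in circuits, the map $A$ of~\eqref{eq:priority} becomes realizable, and Lemma~\ref{lem:embed} holds with the corresponding schedule. Put weight 1 on $A$ and $\frac12-\epsilon$ on each of $O_1,O_2$. Then $(P,P)$ is a strict equilibrium with joint payoff 1, while $(O_1,O_2)$ has joint payoff $2-2\epsilon$.

For the upper bounds it suffices, as in Theorem~\ref{thm:upper}, to show for every profile $a$ that
\begin{equation}\label{eq:smooth}
\sum_p\Pi_p(a_p^*,a_{-p})\ge\OPT-W(a).
\end{equation}

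\noindent{\em Linear $g$.}
With any number of players, linear selection means that a color held by a fraction $x$ of the neighbors is adopted with probability $xf(z)/z$, where $z$ is the total infected fraction. Competitiveness says that $f(z)/z$ is nonincreasing on the rationals. If several players are merged into one who holds all their seeds, both the seeding rule and the dynamics are preserved. So the payoff of a player or coalition is a function $\pi(b;b')$ of its own total allocation $b$ and the total allocation $b'$ of all others.

We claim that $\pi(b;b')\ge\pi(b;b'')$ whenever $b'\le b''$ coordinatewise. Call the owner of $b$ Red. We couple the two processes so that every Red vertex of the second is Red in the first, and every infected vertex of the first is infected in the second. The proportional seeding rule allows this initially. Afterwards we use common numbers $z_{vt}$, as in Lemma~\ref{lem:couple}.

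A vertex uninfected in both processes has Red fractions $x_1\ge x_2$ and infected fractions $z_1\le z_2$. Hence $x_1f(z_1)/z_1\ge x_2f(z_2)/z_2$ (reading $0/0$ as 0) and $f(z_1)\le f(z_2)$, so its update preserves both inclusions. A vertex infected only in the second process is not Red there, so any update in the first process also preserves them. This proves the claim.

Let $b=\sum_pa_p$ and $b^*=\sum_pa_p^*$. Then
\[
\sum_p\Pi_p(a_p^*,a_{-p})=\sum_p\pi(a_p^*;b-a_p)\ge\sum_p\pi(a_p^*;b+b^*-a_p^*)=\pi(b^*;b).
\]
The last equality holds because all its terms are payoffs in one process, whose players have allocations $b$ and the $a_p^*$. By Lemma~\ref{lem:couple}, $\pi(b^*;b)+\pi(b;b^*)\ge\OPT$ and $\pi(b;b^*)\le W(a)$. This gives~\eqref{eq:smooth}.

\medskip\noindent{\em Concave $f$.}
We use the following theorem of Mossel and Roch~\cite{mr}. Let each element of a finite set have an independent uniform threshold in $[0,1]$, and a nondecreasing submodular activation function with values in $[0,1]$ that vanishes on the empty set. An element becomes active once its function, evaluated on the active set, reaches its threshold. Then the expectation of any nonnegative, nondecreasing submodular function of the final active set is submodular in the initial set.

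For a fixed finite schedule, take as elements the pairs $(v,t)$, with the seeds in layer $t=0$. Let the activation function of $(v,t)$ be 1 if $(v,t-1)$ is active. Otherwise let it be $f$ of the active fraction of the neighbors of $v$ in layer $t-1$ if $v\in T_t$, and 0 if $v\notin T_t$. In layer 0 let it vanish. These functions are submodular because $f$ is concave, and the active set in layer $t$ has the law of the infected set after step $t$. Counting the last layer shows that $I$ is submodular. Limits and averages extend this to all schedules.

Let $S=S_R\cup S_B$. By~\eqref{eq:sandwich}, monotonicity and submodularity,
\[
\Pi_R(a_R^*,a_B)\ge I(S_R^*\cup S_B)-I(S_B)\ge I(S_R^*\cup S)-I(S).
\]
Adding the same bound for Blue and using submodularity again, the left side of~\eqref{eq:smooth} is at least $I(S_R^*\cup S_B^*\cup S)-I(S)\ge\OPT-W(a)$.
\done{Theorem~\ref{thm:two}}

For nondecreasing $f$, the ratio $f(x)/x$ is nonincreasing on the rationals in $(0,1]$ exactly when it is nonincreasing on all of $(0,1]$. Theorems~\ref{thm:converse} and~\ref{thm:two} therefore give the threshold for linear selection.

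\begin{corollary}
Let $g$ be linear and let $f$ be any switching function. Then:
\begin{itemize}
\item If $f(x)/x$ is nonincreasing on $(0,1]$, $\PoA(h)=2$;
\item Otherwise, $\PoA(h)=\PoS(h)=\infty$.
\end{itemize}
\end{corollary}

What matters is thus that {\em average\/} returns to local adoption decrease. Marginal returns may increase, as they do for $f(x)=\max\{x,\min\{2x,\frac12\}\}$.

For $f(x)=x^r$ and the Tullock function $g(u)=u^s/(u^s+(1-u)^s)$, competitiveness reads $(1+z)^r\le1+z^s$ for all $z=y/x>0$, as observed in~\cite{gk}. Letting $z\to\infty$ forces $r\le s$, and letting $z\to0$ forces $s\le1$. Conversely, these conditions give $(1+z)^r\le(1+z)^s\le1+z^s$. This settles the whole family.

\begin{corollary}
Let $f(x)=x^r$ and let $g$ be Tullock with exponent $s$, where $r,s>0$. Then:
\begin{itemize}
\item If $r\le s\le1$, $\PoA(h)=2$;
\item Otherwise, $\PoA(h)=\PoS(h)=\infty$.
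\end{itemize}
\end{corollary}

\subsection{More Players}

With $m$ players, let $h_p(x)$ be the probability of adopting color $p$ when the vector of neighbor fractions is $x=(x_1,\dots,x_m)$. Call the rule additive if $\sum_ph_p(x)=f(\sum_px_p)$. Call it competitive if
\[
\sum_{p\in Q}h_p(x)\le f\Big(\sum_{p\in Q}x_p\Big)\qquad\text{for every set $Q$ of players.}
\]
For $m=2$ these are the earlier conditions.

\begin{theorem}\label{thm:many}
With $m\ge2$ players, every additive and competitive rule has Price of Anarchy at most $m+1$. For each $m$ this is tight, for a rule that treats the players symmetrically.
\end{theorem}

\pf
The proof of Lemma~\ref{lem:couple} applies with any set $Q$ of players in the role of Red, so their total payoff is at most $I(\bigcup_{p\in Q}S_p)$. Taking for $Q$ the opponents of $p$ gives
\[
I(S_p^*)\le W(a_p^*,a_{-p})\le\Pi_p(a_p^*,a_{-p})+W(a).
\]
Taking singletons gives $\OPT\le\sum_pI(S_p^*)$. Summing over $p$ and using the equilibrium conditions proves the upper bound.

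For tightness, let $f(z)=\max\{z,1/m\}$ for $z>0$. If exactly two colors are present, in fractions $x<y$, let the minority color be adopted with probability $f(x)$ and the majority color with probability $f(x+y)-f(x)\le y\le f(y)$. In all other cases use linear selection. Since $f(z)/z$ is nonincreasing, the rule is competitive.

Lemma~\ref{lem:embed} holds with the same proof for $m$ players. For rational $0<\epsilon<1/m^2$, put weight $m$ on the gate $[\epsilon P+\frac{1-\epsilon}{m}O_1+\dots+\frac{1-\epsilon}{m}O_m]$ and weight $\frac1m-m\epsilon$ on each $O_i$. If all players pick $P$, each earns $1/m$. A player who moves to $O_i$ holds the majority color at the gate, and earns $(m-1)\epsilon+\frac1m-m\epsilon<\frac1m$. So this profile is a strict equilibrium with joint payoff 1. If the players pick distinct hubs $O_i$, the joint payoff is $m(1-\epsilon)+1-m^2\epsilon$, which tends to $m+1$ as $\epsilon\to0$.
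\done{Theorem~\ref{thm:many}}

\section{Concluding Remarks}

For two firms and additive dynamics, one local inequality decides whether inefficiency is bounded across networks. If a rival's presence never raises a firm's chance of winning a consumer, the worst-case Price of Anarchy lies between 2 and 3, and both ends are attained. If it does so in even one neighborhood configuration, some networks turn that advantage into a prisoner's dilemma with arbitrarily large losses.

Several questions remain. We have not determined $\PoA(h)$ for each competitive rule outside the cases of Theorems~\ref{thm:tight} and~\ref{thm:two}. Our lower bounds use directed graphs and compactness, so they leave open the undirected case and the rate at which inefficiency grows with the population. Finally, it would be interesting to classify non-additive rules, under which the total number of adoptions depends on how the colors mix.

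\begin{thebibliography}{99}
\bibitem{abgo} N. Avigdor-Elgrabli, G. Blocq, I. Gamzu, and A. Orda. Offline and online models of budget allocation for maximizing influence spread. arXiv:1508.01059, 2015.
\bibitem{bks} S. Bharathi, D. Kempe, and M. Salek. Competitive influence maximization in social networks. In {\em Proc.\ WINE}, 2007.
\bibitem{ghk} S. Goyal, H. Heidari, and M. Kearns. Competitive contagion in networks. {\em Games and Economic Behavior}, 113:58--79, 2019.
\bibitem{gk} S. Goyal and M. Kearns. Competitive contagion in networks. In {\em Proc.\ STOC}, 2012. arXiv:1110.6372.
\bibitem{hk} X. He and D. Kempe. Price of anarchy for the $N$-player competitive cascade game with submodular activation functions. In {\em Proc.\ WINE}, pages 232--248, 2013.
\bibitem{kkt} D. Kempe, J. Kleinberg, and \'E. Tardos. Maximizing the spread of influence through a social network. In {\em Proc.\ KDD}, 2003.
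\bibitem{ms} E. F. Moore and C. E. Shannon. Reliable circuits using less reliable relays. {\em Journal of the Franklin Institute}, 262, 1956.
\bibitem{mr} E. Mossel and S. Roch. Submodularity of influence in social networks: from local to global. {\em SIAM Journal on Computing}, 39(6):2176--2188, 2010.
\bibitem{rough} T. Roughgarden. Intrinsic robustness of the price of anarchy. {\em Journal of the ACM}, 62(5), 2015.
\bibitem{valiant} L. G. Valiant. Short monotone formulae for the majority function. {\em Journal of Algorithms}, 5(3):363--366, 1984.
\bibitem{vetta} A. Vetta. Nash equilibria in competitive societies, with applications to facility location, traffic routing and auctions. In {\em Proc.\ FOCS}, 2002.
\end{thebibliography}

\end{document}
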